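\documentclass[12pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=20mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{The strong converse inequality for Bernstein polynomials\\ in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B_nf$ be the Bernstein polynomial of a continuous function $f$ on a simplex. We prove that, in every dimension and for each single $n$, the uniform error $\|B_nf-f\|$ is equivalent to the $K$-functional of the Wright--Fisher operator. In one variable this is a theorem of Totik and of Knoop and Zhou. The lower bound rests on an absorption argument that Lamy and Mironescu used for rough mollifiers. The result extends to iterated Boolean sums, to operators with random weights and to products of simplices. We also show that the constants must depend on the dimension.
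\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

On an interval, the distance from a continuous function to its Bernstein polynomial of a given degree is known up to absolute constants. With $\|\cdot\|$ the uniform norm,
\begin{equation}\label{oned}
\|B_nf-f\|\sim\inf_{g\in C^2}\Big\{\|f-g\|+\frac1n\|x(1-x)g''\|\Big\},\quad\forall f\in C([0,1]),\ \forall n\ge1.
\end{equation}
The right-hand side is equivalent to the Ditzian--Totik modulus $\omega^2_\varphi(f,n^{-1/2})$, and the upper bound is classical \cite{DT}. The lower bound is called a \emph{strong converse inequality of type A}. It was conjectured by Ditzian and Ivanov \cite{DI}, and proved by Totik \cite{To} and by Knoop and Zhou \cite{KZ2}. See \cite{Sa} for a probabilistic approach and \cite{Di} for a survey.

This paper is about the same question on the simplex
\[
S=\Big\{x\in[0,\infty)^{d+1};\ \sum_{i=0}^dx_i=1\Big\},\quad\text{where}\quad B_nf(x)=\sum_{|\alpha|=n}\frac{n!}{\alpha!}\,x^\alpha f\Big(\frac\alpha n\Big).
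\]
For smooth $g$, the functions $n(B_ng-g)$ converge to $Ag$, where $A$ is the Wright--Fisher operator
\[
A=\frac12\sum_{i<j}x_ix_j(\partial_i-\partial_j)^2.
\]
For an integer $r\ge1$ we set
\[
K_r(f,t)=\inf\big\{\|f-g\|+t^r\|A^rg\|;\ g\text{ polynomial}\big\}.
\]
By density, the infimum over $g\in C^{2r}(S)$ is the same. The problem is whether
\begin{equation}\label{problem}
\|B_nf-f\|\sim K_1(f,1/n),\quad\forall f\in C(S),\ \forall n\ge1.
\end{equation}

For $d\ge2$, the converse estimates that we know of involve more than one degree. Berens and Xu \cite{BX} proved direct and inverse theorems in terms of moduli of smoothness. Ditzian and Zhou \cite{DZ} brought in the operator $A$ and found the saturation class. Ding and Cao \cite{DC} studied $(I-B_n)^rf$, which is the error of the $r$-fold Boolean sum of $B_n$. They bounded the $K$-functional by the supremum of these errors over all degrees $\ge n$. One-term estimates are available for the Durrmeyer modification of $B_n$ \cite{CDI,KZ1}, which commutes with its differential operator. The operator $B_n$ has no such property. To the best of our knowledge, \eqref{problem} has remained open for every $d\ge2$. We prove it for all $d$, together with its analogue for all $r$.

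Our starting point is an argument of Lamy and Mironescu \cite[Section 3]{LM}. They bound a Littlewood--Paley block $f_j$ in terms of $f-f*\rho_\ve$, for a kernel $\rho$ that is merely integrable. To do so they take $\ve=2^{k-j}$, with $k$ large but fixed. Convolution with $\rho_\ve$ then halves the norm of the block, and the estimate follows by absorption.

Bernstein operators do not act on frequency blocks, but they preserve the space $\Pi_m$ of polynomials of degree $\le m$. We therefore carry out the absorption in the quotient $C(S)/\Pi_m$, whose norm is
\[
E_m(f)=\dist(f,\Pi_m).
\]
We reach the coarser scale by iterating the operator. Iterates are also central in \cite{DI,KZ1,KZ2}, where one has to estimate their weighted derivatives with care. Here the contraction comes from a classical fact of population genetics \cite{Ki}: after $k$ generations, a population of size $n$ descends from about $n/k$ ancestors.

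The argument applies to a large class of operators. Let $w=(w_1,\dots,w_n)$ be a random vector with $w_a\ge0$ and $\sum_aw_a=1$. Given $x\in S$, let $\xi_1,\dots,\xi_n$ be independent of each other and of $w$, with $\mathbb P(\xi_a=i)=x_i$. With $e_0,\dots,e_d$ the vertices of $S$, we set
\begin{equation}\label{defT}
Tf(x)=\E f\Big(\sum_{a=1}^nw_ae_{\xi_a}\Big).
\end{equation}
The choice $w_a=1/n$ gives $T=B_n$. We begin with a lower bound that holds for all weights.

\begin{theorem}\label{t1}
Let $T$ be as in \eqref{defT}. Then, with $C=C(d,r)$,
\[
E_m(f)\le C\Big(1+\frac n{m^2}\Big)^r\|(I-T)^rf\|,\quad\forall f\in C(S),\ \forall m\ge1,\ \forall r\ge1.
\]
\end{theorem}

One moment condition turns this into an equivalence.

\begin{theorem}\label{t2}
Let $T$ be as in \eqref{defT}, and assume that
\begin{equation}\label{mom}
\E\sum_aw_a^3\le\frac\kappa{n^2}.
\end{equation}
Then, with constants depending only on $d$, $r$ and $\kappa$,
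\[
\|(I-T)^rf\|\sim K_r(f,1/n),\quad\forall f\in C(S),\ \forall r\ge1.
\]
\end{theorem}

The Bernstein operator satisfies \eqref{mom} with $\kappa=1$, and $K_1(f,\lambda t)\le\max(1,\lambda)K_1(f,t)$ for $\lambda>0$. This gives the following consequence.

\begin{corollary}\label{cor}
The equivalence \eqref{problem} holds in every dimension. In particular,
\begin{equation}\label{mono}
\|B_{n'}f-f\|\le C_d\max\Big(1,\frac n{n'}\Big)\|B_nf-f\|,\quad\forall f\in C(S),\ \forall n,n'\ge1.
\end{equation}
\end{corollary}

\begin{remark}
For $d=1$ we obtain a new proof of \eqref{oned}. As another example, a uniformly distributed $w$ gives the genuine Bernstein--Durrmeyer operator, and satisfies \eqref{mom} with $\kappa=6$. We do not claim that \eqref{mom} is necessary.
\end{remark}

Our next result covers cubes, with unrelated degrees in the different variables.

\begin{proposition}\label{p1}
Let $\Sigma=S_1\times\dots\times S_l$ be a product of simplices. On $S_i$, let $A_i$ be the Wright--Fisher operator, and let $T_i$ be of the form \eqref{defT}, with $n_i$ weights $w^{(i)}_a$ satisfying \eqref{mom}. Set
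\[
T=T_1\otimes\dots\otimes T_l,\qquad L=\sum_ic_iA_i,\qquad c_i=\E\sum_a\big(w_a^{(i)}\big)^2.
\]
Then, with constants depending only on $\Sigma$, $r$ and $\kappa$,
\begin{equation}\label{equiv}
\|(I-T)^rf\|\sim\inf\big\{\|f-g\|+\|L^rg\|;\ g\text{ polynomial}\big\},\quad\forall f\in C(\Sigma).
\end{equation}
\end{proposition}

The method also applies to derivatives. On the interval, Draganov proved two-term converse inequalities for derivatives of any order \cite{Dr1}, and one-term inequalities for derivatives of low order \cite{Dr2}. He allows Jacobi weights, which we do not consider.

\begin{proposition}\label{p2}
Let $d=1$, $r\ge1$ and $n\ge s\ge1$. For $F\in C^s([0,1])$ we have, with constants depending only on $r$ and $s$,
\[
\big\|\big((I-B_n)^rF\big)^{(s)}\big\|\sim\inf\Big\{\|(F-G)^{(s)}\|+\frac1{n^r}\|(A^rG)^{(s)}\|;\ G\text{ polynomial}\Big\}.
\]
\end{proposition}

Finally, Corollary \ref{cor} has no dimension-free version.

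\begin{proposition}\label{p3}
The best constant $C_d$ in \eqref{mono} tends to infinity with $d$.
\end{proposition}

Section \ref{s2} collects some facts about polynomials on $S$. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s3} and \ref{s4} respectively, and the three propositions in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Notation}

A polynomial on $S$ extends uniquely to the complex hyperplane
\[
\mathcal H=\Big\{z\in\C^{d+1};\ \sum_iz_i=1\Big\}.
\]
We write $|z|_1=\sum_i|z_i|$ and $\zeta^2=(\zeta_0^2,\dots,\zeta_d^2)$. For $F\in C(S)$, we denote by $[F]$ the Lipschitz constant of $\zeta\mapsto F(\zeta^2)$ on the unit sphere $\mathbb S^d$, for the geodesic distance.

The operator $T$ in \eqref{defT} is a contraction of $C(S)$, and it fixes the affine functions. It also preserves each $\Pi_m$. Indeed, it maps the monomial $x_{i_1}\cdots x_{i_m}$ to
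\[
\sum_{a_1,\dots,a_m}\E(w_{a_1}\cdots w_{a_m})\ \mathbb P(\xi_{a_1}=i_1,\dots,\xi_{a_m}=i_m),
\]
and each of these probabilities is either $0$ or a monomial of degree $\le m$. The operator $A$ preserves $\Pi_m$ and vanishes on $\Pi_1$.

\subsection{Derivatives of polynomials}

Part 2 of the next lemma is an inequality of Bernstein--Markov type. The complex estimate behind it is the known formula for the extremal function of a simplex; see \cite{Ba}.

\begin{lemma}\label{poly}
\begin{enumerate}
\item If $Q$ is a polynomial and $|Q(z)|\le|z|_1^N$ on $\mathcal H$, with $N\ge1$, then $[Q]\le e^2\sqrt N$.
\item Let $m\ge1$. For $x\in S$ and $v\in\R^{d+1}$ with $\sum_iv_i=0$, set
\[
\sigma_i(x)=\frac{\sqrt{x_i}}m+\frac1{m^2},\qquad|v|_x=\max_i\frac{|v_i|}{\sigma_i(x)}.
\]
Then $|\partial_v^jP(x)|\le C(d)\,|v|_x^j\,\|P\|$ for $P\in\Pi_m$ and $j=1,2,3$.
\end{enumerate}
\end{lemma}

\begin{proof}
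For orthonormal $u,u'\in\R^{d+1}$, let $z(\theta)=(u\cos\theta+u'\sin\theta)^2$. This point lies in $S$ for real $\theta$. For complex $\theta$ it lies in $\mathcal H$, and
\[
|z(\theta)|_1=|\cos\theta|^2+|\sin\theta|^2=\cosh(2\operatorname{Im}\theta).
\]
In part 1 we thus have $|Q(z(\theta))|\le\exp(2N(\operatorname{Im}\theta)^2)$. Cauchy's estimate on discs of radius $N^{-1/2}$ bounds the derivative along each great circle by $e^2\sqrt N$.

We turn to part 2. Let $z\in\mathcal H\setminus S$, and write $z=(a+ib)^2$ with $a,b\in\R^{d+1}$. Then $b\ne0$, $|a|^2-|b|^2=1$ and $a\cdot b=0$. Hence $z=z(it)$ with $u=a/|a|$, $u'=b/|b|$ and $\sinh t=|b|$. The function $P(z(\theta))$ is a trigonometric polynomial of degree $\le2m$, bounded by $\|P\|$ on $\R$. Since $|z|_1=\cosh2t\ge1+2t^2$, we find that
\begin{equation}\label{growth}
|P(z)|\le e^{2mt}\|P\|\le\exp\Big(m\sqrt{2(|z|_1-1)}\Big)\|P\|.
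\end{equation}

Now let $z=x+\tau v$, with $\tau\in\C$ and $|\tau|\,|v|_x\le1$. Set $h_i=\tau v_i$, so that $|h_i|\le\sigma_i(x)$. By considering separately the cases $x_i\le m^{-2}$ and $x_i>m^{-2}$, we obtain
\[
|x_i+h_i|-x_i-\operatorname{Re}h_i\le\min\Big(2|h_i|,\frac{|h_i|^2}{2x_i}\Big)\le\frac4{m^2}.
\]
Summing over $i$ gives $|z|_1-1\le4(d+1)/m^2$. By \eqref{growth}, $|P(z)|\le C\|P\|$. We conclude by Cauchy's estimate in $\tau$.
\end{proof}

\subsection{A Jackson operator}

The following construction is standard; compare \cite{NS}.

\begin{lemma}\label{jackson}
For $m\ge1$ there is a linear operator $J_m:C(S)\to\Pi_m$ that fixes $\Pi_1$ and satisfies
\[
\|J_m\|\le3,\qquad\|F-J_mF\|\le\frac{C(d)}m\big([F]+\|F\|\big).
\]
\end{lemma}

\begin{proof}
Let $\mu=\lfloor2m/(d+1)\rfloor+1$, so that $\mu\sim m$. Consider on $\mathbb S^d$ the zonal kernel
\[
\gamma\left(\frac{\sin(\mu\theta/2)}{\sin(\theta/2)}\right)^{2d+2},
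\]
where $\theta$ is the geodesic distance and $\gamma$ makes the integral equal to $1$. This is a nonnegative polynomial of degree $\le2m$ in $\cos\theta$. It is $\gtrsim\gamma\mu^{2d+2}$ for $\theta\le1/\mu$, and $\lesssim\gamma\min(\mu,1/\theta)^{2d+2}$ everywhere. Hence its first moment in $\theta$ is $\lesssim1/m$.

The convolution of $F(\zeta^2)$ with this kernel is a polynomial of degree $\le2m$ on the sphere, even in each variable. It therefore has the form $(J^0F)(\zeta^2)$ with $J^0F\in\Pi_m$. We have $\|J^0\|\le1$ and $\|F-J^0F\|\le C[F]/m$.

Set $J_m=B_1+J^0(I-B_1)$. Then $I-J_m=(I-J^0)(I-B_1)$, and it remains to note that $[B_1F]\le2\|F\|$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{key} below, we have $E_m(T^kf)\le C_0m^{-1}\sqrt{n/k}\,\|f\|$. Since $T^k$ preserves $\Pi_m$, we may replace $f$ by $f-P$ with $P\in\Pi_m$, and obtain
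\[
E_m(T^kf)\le\frac{C_0}m\sqrt{\frac nk}\,E_m(f).
\]
For the same reason, $E_m(Th)\le E_m(h)$ for every $h$. From the identity
\[
f=\sum_{j=0}^{k-1}T^j(f-Tf)+T^kf
\]
we deduce that
\begin{equation}\label{absorb}
E_m(f)\le k\,E_m(f-Tf)+\frac{C_0}m\sqrt{\frac nk}\,E_m(f).
\end{equation}
Choose $k=\lceil4C_0^2n/m^2\rceil$. The last term in \eqref{absorb} is then at most $E_m(f)/2$, so that
\[
E_m(f)\le2k\,E_m\big((I-T)f\big).
\]
We apply this inequality $r$ times.
\end{proof}

\begin{lemma}\label{key}
There is $C_0=C_0(d)$ such that every $T$ of the form \eqref{defT} satisfies
\[
\|(I-J_m)T^k\|\le\frac{C_0}m\sqrt{\frac nk},\quad\forall m,k\ge1.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} A formula for $T^k$.

Let $w^1,\dots,w^k$ be independent copies of $w$. Given these, let the ``parents'' $\pi^j(a)$, for $2\le j\le k$ and $1\le a\le n$, be independent, with $\mathbb P(\pi^j(a)=b)=w_b^{j-1}$. We write $\omega$ for the collection of all the $w^j$ and $\pi^j$. Its law does not depend on $x$.

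Let $\xi_1^1,\dots,\xi_n^1$ be independent with law $x$, and independent of $\omega$. Set
\[
\xi_a^j=\xi^{j-1}_{\pi^j(a)}\ \ (j\ge2),\qquad X_j=\sum_aw_a^je_{\xi_a^j},\qquad X_0=x.
\]
Given the first $j-1$ generations, the $\xi^j_a$ are independent with law $X_{j-1}$, and they are independent of $w^j$. Thus $(X_j)$ is a Markov chain with transition operator $T$, and $T^kf(x)=\E f(X_k)$.

Define the sets of ancestors by $I_k=\{1,\dots,n\}$ and $I_{j-1}=\pi^j(I_j)$. Let $N=\#I_1$. Then $X_k=\sum_{a\in I_1}W_ae_{\xi^1_a}$, where the numbers $W_a\ge0$ have sum $1$ and depend only on $\omega$. Conditioning on $\omega$, we obtain
\begin{equation}\label{rep}
T^kf=\E Q_\omega,\quad\text{where}\quad Q_\omega(x)=\sum_{\tau:I_1\to\{0,\dots,d\}}f\Big(\sum_{a\in I_1}W_ae_{\tau(a)}\Big)\prod_{a\in I_1}x_{\tau(a)}.
\end{equation}
In particular, $Q_\omega\in\Pi_N$ and $|Q_\omega(z)|\le\|f\|\,|z|_1^N$ on $\mathcal H$.

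\medskip\noindent
\emph{Step 2.} The number of ancestors satisfies
\begin{equation}\label{anc}
\E(N-1)\le\frac{3n}k.
\end{equation}

The set $I_j$ is independent of $(w^{j-1},\pi^j)$. Given that $\#I_j=b$, the mean of $\#I_{j-1}$ is therefore
\[
\E\sum_a\big(1-(1-w_a)^b\big)\le n\Big(1-\Big(1-\frac1n\Big)^b\Big)\le b-\frac1n\binom b2+\frac1{n^2}\binom b3\le b-\frac{(b-1)^2}{3n}.
\]
The three inequalities follow from concavity, from Bonferroni's inequality and from $b\le n$. By Jensen's inequality, $u_j=\E(\#I_j-1)$ satisfies $u_{j-1}\le u_j-u_j^2/(3n)$.

If $u_1=0$, then \eqref{anc} is clear. Otherwise all the $u_j$ are positive, and $1/u_{j-1}\ge1/u_j+1/(3n)$. Since $u_k=n-1$, this gives $1/u_1\ge k/(3n)$, which is \eqref{anc}.

\medskip\noindent
\emph{Step 3.} Conclusion.

If $N=1$, then $(I-J_m)Q_\omega=0$. If $N\ge2$, then Lemmas \ref{poly} and \ref{jackson} give $\|(I-J_m)Q_\omega\|\le C\sqrt N\,\|f\|/m$. In both cases,
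\[
\|(I-J_m)Q_\omega\|\le\frac Cm\sqrt{N-1}\,\|f\|.
\]
We take expectations, and use \eqref{rep}, \eqref{anc} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}

We first isolate the part of the argument that will be used again in Section \ref{s5}.

\begin{lemma}\label{abstract}
Let $\Sigma$ be a product of simplices, and let $T$ be a linear contraction of $C(\Sigma)$. Let $L$ be a linear operator on polynomials that does not raise the degree. Assume that the operators $e^{tL}$, $t\ge0$, extend to contractions of $C(\Sigma)$.

Let $(V_\delta)_{0<\delta\le1}$ be a nondecreasing family of finite-dimensional spaces of polynomials, invariant under $T$ and $L$, and independent of $\delta$ for small $\delta$. Assume that, for some $M\ge1$ and all $\delta\in(0,1]$,
\begin{align}
&\dist(T^kf,V_\delta)+\dist(e^{kL}f,V_\delta)\le\frac M{\delta\sqrt k}\|f\|,&&\forall f\in C(\Sigma),\ \forall k\ge1,\label{H1}\\
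&\|LP\|\le M\delta^2\|P\|,\quad\|(T-I-L)P\|\le M\delta^3\|P\|,&&\forall P\in V_\delta.\label{H2}
\end{align}
Then \eqref{equiv} holds, with constants depending only on $M$ and $r$.
\end{lemma}

\begin{proof}
Since $e^L-I-L=\int_0^1(1-t)e^{tL}L^2\,dt$, the operator $e^L$ also satisfies \eqref{H2}, with $M^2$ in place of $M$. Let $U$ and $U'$ each denote either $T$ or $e^L$. Fix $f$, and set $\ve=\|(I-U)^rf\|$.

By \eqref{H1}, the absorption argument \eqref{absorb} applies in $C(\Sigma)/V_\delta$, with $k=\lceil4M^2\delta^{-2}\rceil$. It gives
\begin{equation}\label{jack}
\dist(f,V_\delta)\le C\delta^{-2r}\ve.
\end{equation}
Let $P_j$ be a best approximation of $f$ in $V_{2^{-j}}$. By \eqref{jack},
\begin{equation}\label{blocks}
\|f-P_0\|\le C\ve,\qquad\|P_j-P_{j+1}\|\le C4^{rj}\ve.
\end{equation}

Consider the operator
\[
R=(U'-I)^r-L^r=\sum_{i=0}^{r-1}(U'-I)^i(U'-I-L)L^{r-1-i}.
\]
By \eqref{H2}, its norm on $V_\delta$ is at most $C\delta^{2r+1}$. Letting $\delta\to0$, we see that $R$ vanishes on the smallest of the spaces $V_\delta$. Hence $RP_j=0$ for large $j$. Since $P_j-P_{j+1}\in V_{2^{-j}}$, we obtain from \eqref{blocks} that
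\begin{equation}\label{rem}
\|RP_0\|\le\sum_{j\ge0}\|R(P_j-P_{j+1})\|\le C\sum_{j\ge0}2^{-(2r+1)j}4^{rj}\ve\le C\ve.
\end{equation}

Taking $U'=U$ in \eqref{rem}, we find that
\[
\|L^rP_0\|\le\|(I-U)^rP_0\|+C\ve\le\ve+2^r\|f-P_0\|+C\ve\le C\ve.
\]
For $U=T$, this and \eqref{blocks} bound the infimum in \eqref{equiv} by $C\|(I-T)^rf\|$.

For the other inequality, take $U=e^L$ and $U'=T$. Using \eqref{rem} again, we have
\[
\|(I-T)^rf\|\le2^r\|f-P_0\|+\|L^rP_0\|+C\ve\le C\|(I-e^L)^rf\|.
\]
If $g$ is a polynomial, then $\|(I-e^L)^rg\|\le\|L^rg\|$, because $e^L-I=\int_0^1e^{tL}L\,dt$. Therefore $\|(I-T)^rf\|\le C(\|f-g\|+\|L^rg\|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $c=\E\sum_aw_a^2$. The Cauchy--Schwarz inequality gives $\sum w_a^2\ge1/n$ and $(\sum w_a^2)^2\le\sum w_a^3$. By \eqref{mom}, it follows that
\begin{equation}\label{cn}
\frac1n\le c\le\frac{\sqrt\kappa}n,\qquad\E\Big(\sum_aw_a^2\Big)^{3/2}\le\frac{\kappa^{3/4}}{n^{3/2}}.
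\end{equation}
It therefore suffices to check the assumptions of Lemma \ref{abstract} with
\[
L=cA,\qquad V_\delta=\Pi_m,\qquad m=\lceil\delta\sqrt n\rceil.
\]

\medskip\noindent
\emph{Step 1.} For every $m\ge1$ and $P\in\Pi_m$,
\begin{equation}\label{vor}
\|AP\|\le Cm^2\|P\|,\qquad\|(T-I-cA)P\|\le C\Big(\frac{m^3}{n^{3/2}}+\frac{m^4}{n^2}\Big)\|P\|.
\end{equation}

The first estimate follows from Lemma \ref{poly}, since $x_ix_j|e_i-e_j|_x^2\le m^2$.

For the second one, fix $x$ and let $v=\sum_aw_ae_{\xi_a}-x$. We have $\E v=0$ and $\E v_iv_j=c(x_i\delta_{ij}-x_ix_j)$. Hence $\frac12\E\,\partial_v^2P(x)=cAP(x)$, and Taylor's formula gives
\[
(T-I-cA)P(x)=\frac12\,\E\int_0^1(1-t)^2\,\partial_v^3P(x+tv)\,dt.
\]
Since $x+v\in S$, we have $x_i+tv_i\ge(1-t)x_i$, and thus $|v|_{x+tv}\le(1-t)^{-1/2}|v|_x$. Lemma \ref{poly} yields
\begin{equation}\label{taylor}
|(T-I-cA)P(x)|\le C\|P\|\sum_i\frac{\E|v_i|^3}{\sigma_i(x)^3}.
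\end{equation}

Rosenthal's inequality \cite{Ro} states that independent centered variables $Y_a$ satisfy
\[
\E\Big|\sum_aY_a\Big|^3\le C\Big(\sum_a\E Y_a^2\Big)^{3/2}+C\sum_a\E|Y_a|^3.
\]
We apply it, conditionally on $w$, to $Y_a=w_a(\mathbf 1_{\{\xi_a=i\}}-x_i)$. With \eqref{mom} and \eqref{cn}, we obtain
\[
\E|v_i|^3\le C\Big(\frac{x_i^{3/2}}{n^{3/2}}+\frac{x_i}{n^2}\Big).
\]
On the other hand, $\sigma_i^3\ge x_i^{3/2}/m^3$ and $\sigma_i^3\ge x_i/m^4$. Inserting these bounds in \eqref{taylor} proves \eqref{vor}.

\medskip\noindent
\emph{Step 2.} Proof of \eqref{H2}.

If $\delta\sqrt n\le1$, then $V_\delta=\Pi_1$, and both $L$ and $T-I$ vanish on this space. Otherwise $m\le2\delta\sqrt n$, and \eqref{H2} follows from \eqref{vor} and \eqref{cn}.

\medskip\noindent
\emph{Step 3.} The semigroup, and proof of \eqref{H1}.

By \eqref{vor}, on any fixed space of polynomials of bounded degree we have $B_\nu=I+A/\nu+O(\nu^{-3/2})$ as $\nu\to\infty$. As in \cite{KaZ}, it follows that
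\begin{equation}\label{trotter}
e^{tA}P=\lim_{\nu\to\infty}B_\nu^{\lfloor\nu t\rfloor}P\quad\text{for every polynomial }P.
\end{equation}
Thus $e^{tA}$ extends to a contraction of $C(S)$. Lemma \ref{key}, applied to $B_\nu$, gives in the limit $\|(I-J_m)e^{tA}\|\le C_0/(m\sqrt t)$. Since $c\ge1/n$ and $m\ge\delta\sqrt n$, this estimate and Lemma \ref{key} imply that
\begin{equation}\label{smooth}
\|(I-J_m)T^k\|+\|(I-J_m)e^{kL}\|\le\frac{2C_0}{\delta\sqrt k}.
\end{equation}
This proves \eqref{H1}, and the theorem.
\end{proof}

\section{Further results}\label{s5}

\subsection{Proof of Proposition \ref{p1}}

An operator on $C(S_i)$ acts on $C(\Sigma)$ through the $i$-th variable, with the same norm. Operators acting in different variables commute. In particular, $e^{tL}=\prod_ie^{tc_iA_i}$ is a contraction.

Let $m_i=\lceil\delta\sqrt{n_i}\rceil$, and let $V_\delta$ consist of the polynomials of degree $\le m_i$ in the $i$-th variable, for each $i$. Let $J^i$ be the operator $J_{m_i}$ acting in that variable. Then $J=J^1\cdots J^l$ takes its values in $V_\delta$, and
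\[
I-J=\sum_iJ^1\cdots J^{i-1}(I-J^i).
\]
Hence $\|(I-J)T^k\|\le\sum_i3^{i-1}\|(I-J^i)T_i^k\|$, and similarly for $e^{kL}$. Thus \eqref{smooth} implies \eqref{H1}.

By Step 2 in Section \ref{s4}, on $V_\delta$ we have
\[
T_i=I+c_iA_i+R_i,\qquad\|c_iA_i\|\le C\delta^2,\qquad\|R_i\|\le C\delta^3.
\]
Expanding the product $T_1\cdots T_l$ gives \eqref{H2}. We conclude by Lemma \ref{abstract}.\qed

\subsection{Proof of Proposition \ref{p2}}

We identify $S$ with $[0,1]$ and write $D=d/dx$. The usual formula for the derivatives of a Bernstein polynomial reads $D^sB_n=\widetilde TD^s$, where
\[
\widetilde Tf(x)=\lambda\,\E f\Big(\frac{\beta+U_1+\dots+U_s}n\Big),\qquad\lambda=\prod_{i=0}^{s-1}\Big(1-\frac in\Big).
\]
Here $\beta$ is binomial with parameters $(n-s,x)$, the $U_i$ are uniform on $[0,1]$, and all these variables are independent. In particular, $\widetilde T$ is a contraction. Similarly, $D^sA/n=LD^s$, where
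\[
L=\frac1{2n}\big(x(1-x)D^2+s(1-2x)D-s(s-1)\big).
\]
By \eqref{trotter}, the operators $e^{tL}$ are contractions. We apply Lemma \ref{abstract} to $\widetilde T$, $L$ and $f=D^sF$, with $V_\delta=D^s\Pi_m$ and $m=\lceil\delta\sqrt n\rceil$.

\medskip\noindent
\emph{Step 1.} Proof of \eqref{H1}.

Write $B_n^kF=\E Q_\omega$ as in \eqref{rep}. Then $D^sQ_\omega$ is a sum over the $s$-tuples of distinct elements $a_1,\dots,a_s$ of $I_1$. Each term has the form \eqref{rep}, with $N-s$ factors. Its coefficients are values of the difference of $F$ of order $s$ with steps $W_{a_1},\dots,W_{a_s}$, so they are bounded by $W_{a_1}\cdots W_{a_s}\|f\|$. Since $\sum W_a=1$, we obtain
\[
|D^sQ_\omega(z)|\le\|f\|\,|z|_1^N\quad\text{on }\mathcal H.
\]
It follows that
\[
\dist(D^sQ_\omega,D^s\Pi_m)\le\frac Cm\sqrt{N-1}\,\|f\|.
\]
Indeed, the left-hand side vanishes if $N=1$. If $N\ge2$, we use Lemmas \ref{poly} and \ref{jackson} when $m\ge2s$, and the bound $\|D^sQ_\omega\|\le\|f\|$ when $m<2s$.

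By \eqref{anc}, we obtain $\dist(D^sB_n^kF,D^s\Pi_m)\le Cm^{-1}\sqrt{n/k}\,\|f\|$, for all $m$ and $n\ge s$. Together with \eqref{trotter}, this proves \eqref{H1}.

\medskip\noindent
\emph{Step 2.} Proof of \eqref{H2}.

If $m=1$, then $L$ and $\widetilde T-I$ vanish on $V_\delta$. We may thus assume that $m\le2\delta\sqrt n$. Let $v=(\beta+\sum U_i)/n-x$. Then
\[
\lambda=1-\frac{s(s-1)}{2n}+O(n^{-2}),\qquad\E v=\frac{s(1-2x)}{2n},\qquad\E v^2=\frac{x(1-x)}n+O(n^{-2}).
\]
Rosenthal's inequality gives, both for $y=x$ and for $y=1-x$,
\[
\E|v|^3\le C\big(y^{3/2}n^{-3/2}+yn^{-2}+n^{-3}\big).
\]
For $P\in V_\delta$, Lemma \ref{poly} bounds $\|P'\|$ and $\|x(1-x)P''\|$ by $Cm^2\|P\|$, and $\|P''\|$ by $Cm^4\|P\|$. Hence $\|LP\|\le C\delta^2\|P\|$. Estimating the Taylor remainder as in \eqref{taylor}, we find that
\[
\|(\widetilde T-I-L)P\|\le C\Big(\frac{m^3}{n^{3/2}}+\frac{m^4}{n^2}+\frac{m^6}{n^3}\Big)\|P\|\le C\delta^3\|P\|.
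\]
This proves \eqref{H2}, and the proposition.\qed

\subsection{Proof of Proposition \ref{p3}}

Let $n=d+1$, fix $R\ge3$, and set
\[
h(x)=\sum_ix_i^2,\qquad\phi(t)=\Big(1-\frac tR\Big)_+\cos2\pi t,\qquad f=\phi(nh).
\]
We claim that, for $\nu=1,2$,
\begin{equation}\label{shift}
\big\|B_{\nu n}f-\phi(nh+1/\nu)\big\|\to0\quad\text{as }n\to\infty.
\end{equation}

Fix $x$, and let $t=nh(x)$. We have $B_{\nu n}f(x)=\E\phi(Z)$, where
\[
Z=\frac n{(\nu n)^2}\sum_{a,b=1}^{\nu n}\mathbf 1_{\{\xi_a=\xi_b\}}.
\]
For $a\ne b$, the indicator has mean $h(x)$ and variance at most $h(x)$. Two indicators that share exactly one index have covariance at most $\sum x_i^3\le h(x)^{3/2}$. Two indicators with disjoint indices are independent. Therefore
\[
\E Z=t+\frac{1-t/n}\nu\ge t,\qquad\operatorname{Var}Z\le\frac{4t^{3/2}}{\sqrt n}+\frac{2t}n.
\]
For $t\le2R$, it follows that $\E|Z-t-1/\nu|\to0$ uniformly, and we use the fact that $\phi$ is Lipschitz. For $t>2R$, we have $\phi(t+1/\nu)=0$, and Chebyshev's inequality gives
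\[
|\E\phi(Z)|\le\mathbb P(Z<R)\le\frac{4\operatorname{Var}Z}{t^2}\le\frac C{\sqrt n}.
\]
This proves \eqref{shift}.

Since $|\phi(t+1)-\phi(t)|\le1/R$, we obtain $\limsup\|B_nf-f\|\le1/R$. At the barycenter of $S$ we have $t=1$, so that
\[
\liminf\|B_{2n}f-f\|\ge|\phi(3/2)-\phi(1)|\ge1.
\]
Hence $\liminf_{d\to\infty}C_d\ge R$, and $R$ is arbitrary.\qed

\begin{thebibliography}{99}

\bibitem{Ba} M. Baran, Siciak's extremal function of convex sets in $\C^N$, \emph{Ann. Polon. Math.} 48 (1988).

\bibitem{BX} H. Berens and Y. Xu, $K$-moduli, moduli of smoothness, and Bernstein polynomials on a simplex, \emph{Indag. Math. (N.S.)} 2 (1991).

\bibitem{CDI} W. Chen, Z. Ditzian and K. Ivanov, Strong converse inequality for the Bernstein--Durrmeyer operator, \emph{J. Approx. Theory} 75 (1993).

\bibitem{DC} C. Ding and F. Cao, $K$-functionals and multivariate Bernstein polynomials, \emph{J. Approx. Theory} 155 (2008).

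\bibitem{Di} Z. Ditzian, Polynomial approximation and $\omega^r_\varphi(f,t)$ twenty years later, \emph{Surv. Approx. Theory} 3 (2007).

\bibitem{DI} Z. Ditzian and K. G. Ivanov, Strong converse inequalities, \emph{J. Anal. Math.} 61 (1993).

\bibitem{DT} Z. Ditzian and V. Totik, \emph{Moduli of Smoothness}, Springer, 1987.

\bibitem{DZ} Z. Ditzian and X. Zhou, Optimal approximation class for multivariate Bernstein operators, \emph{Pacific J. Math.} 158 (1993).

\bibitem{Dr1} B. R. Draganov, Strong estimates of the weighted simultaneous approximation by the Bernstein and Kantorovich operators and their iterated Boolean sums, \emph{J. Approx. Theory} 200 (2015).

\bibitem{Dr2} B. R. Draganov, An exact strong converse inequality for the weighted simultaneous approximation by the Bernstein operator, in \emph{Constructive Theory of Functions, Sozopol 2016}.

\bibitem{KaZ} S. Karlin and Z. Ziegler, Iteration of positive approximation operators, \emph{J. Approx. Theory} 3 (1970).

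\bibitem{Ki} J. F. C. Kingman, On the genealogy of large populations, \emph{J. Appl. Probab.} 19A (1982).

\bibitem{KZ1} H.-B. Knoop and X.-L. Zhou, The lower estimate for linear positive operators (I), \emph{Constr. Approx.} 11 (1995).

\bibitem{KZ2} H.-B. Knoop and X.-L. Zhou, The lower estimate for linear positive operators (II), \emph{Results Math.} 25 (1994).

\bibitem{LM} X. Lamy and P. Mironescu, Characterization of function spaces via low regularity mollifiers, \emph{Discrete Contin. Dyn. Syst.} 35 (2015).

\bibitem{NS} D. J. Newman and H. S. Shapiro, Jackson's theorem in higher dimensions, in \emph{On Approximation Theory}, Birkh\"auser, 1964.

\bibitem{Ro} H. P. Rosenthal, On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables, \emph{Israel J. Math.} 8 (1970).

\bibitem{Sa} C. Sang\"uesa, Lower estimates for centered Bernstein-type operators, \emph{Constr. Approx.} 18 (2002).

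\bibitem{To} V. Totik, Approximation by Bernstein polynomials, \emph{Amer. J. Math.} 116 (1994).

\end{thebibliography}

\end{document}
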